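# Deviation inequalities and limit laws for contracting elements, without pivotal times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of Choi's *Random walks and contracting elements I*: the exponential bound below the drift, the deviation inequality, the central limit theorem, the law of the iterated logarithm, and geodesic tracking. The pivotal time construction is replaced by Azuma's inequality, applied forwards and backwards in time. One argument covers both strongly and weakly contracting elements. For word metrics on mapping class groups, it improves the tracking rate under a $p$-th moment from $o(n^{1/p})$ to $o(n^{1/2p})$.

## 1. Introduction

### Setting

Let a countable group $G$ act by isometries on geodesic spaces $(Y,d)$ and $(X,d_X)$, and let $\phi:Y\to X$ be equivariant and coarsely Lipschitz. Fix $o\in Y$, and put $\bar o=\phi(o)$ and $|g|=d(o,go)$.

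An element $a\in G$ is *strongly contracting* if $n\mapsto a^n\bar o$ is a quasi-isometric embedding and there is $\delta>0$ with the following property. Whenever $d_X(x,y)\le d_X(x,\langle a\rangle\bar o)$, the points of $\langle a\rangle\bar o$ nearest to $x$ or to $y$ form a set of diameter at most $\delta$. Two such elements $a,b$ are *independent* if $(m,n)\mapsto d_X(a^m\bar o,b^n\bar o)$ is proper.

Let $\mu$ be a probability measure on $G$. We assume that it is non-elementary:

**(H1)** The semigroup generated by $\operatorname{supp}\mu$ contains independent strongly contracting elements $a,b$.

Choose a *height function* $h:X\to\mathbb Z$ such that $a^{h(x)}\bar o$ is an orbit point nearest to $x$. By making the choice once on each $\langle a\rangle$-orbit, we arrange that $h(ax)=h(x)+1$. For $y\in Y$ write $h(y)=h(\phi(y))$. We also assume that $a$ is weakly contracting in $Y$:

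**(H2)** There is $K$ such that $|h(y)-h(y')|\le K$ whenever $d(y,y')\le d(y,\langle a\rangle o)/K$.

This covers both settings of [C1]. Part 1 of that paper is the case $Y=X$, where (H2) is automatic. In Part 2, (H2) is a special case of the standing assumptions.

For a mapping class group, $Y$ is any Cayley graph, $X$ is the curve graph, and $\phi$ is an orbit map. The curve graph is hyperbolic and pseudo-Anosovs are loxodromic [MM], so they are strongly contracting. Hypothesis (H2) is the geometric input that [C1] also uses, from Behrstock [Be, Lemma 5.6] and Duchin–Rafi [DR, Theorem 4.2]: for pseudo-Anosov $a$ there is $K$ such that the word ball of radius $d(g,\langle a\rangle)/K$ about any $g$ projects to a set of diameter at most $K$ on the axis of $a$ in the curve graph. For the sporadic surfaces, $G$ is virtually free and we take $X=Y$.

Let $(g_t)_{t\in\mathbb Z}$ be independent with law $\mu$. Define $Z_0=1$, $Z_t=Z_{t-1}g_t$ and $x_t=Z_to$ for all $t\in\mathbb Z$. Put
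$$\lambda=\lim_n\tfrac1n\mathbb E|Z_n|=\inf_n\tfrac1n\mathbb E|Z_n|\in[0,\infty],$$
$$D=\sup\{d(o,\gamma):\gamma\text{ is a geodesic from }x_{-m}\text{ to }x_n,\ m,n\ge0\}.$$

**Theorem.** *Assume (H1) and (H2).*

1. *We have $\lambda>0$. For every $0<L<\lambda$, the probability $\mathbb P(|Z_n|\le Ln)$ decays exponentially. No moment is assumed, and $\lambda=\infty$ is allowed.*
2. *If $\mu$ has a finite $p$-th moment, where $p>0$, then $\mathbb ED^{2p}<\infty$. If $\mu$ has a finite exponential moment, then so does $D$.*
3. *If $\mu$ has a finite second moment, then $\sigma^2=\lim\frac1n\operatorname{Var}|Z_n|$ exists, $(|Z_n|-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$, and almost surely*
$$\limsup_n\frac{|Z_n|-n\lambda}{\sqrt{2n\log\log n}}=\sigma .$$
4. *If $\mu$ has a finite $p$-th moment, then almost surely there is a quasigeodesic ray $\gamma$, with non-random constants, such that $d(x_n,\gamma)=o(n^{1/2p})$. Under a finite exponential moment, $\limsup d(x_n,\gamma)/\log n$ is bounded by a non-random constant. If $Y$ is proper, $\gamma$ can be taken to be geodesic.*

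### Previous results

Benoist and Quint [BQ] proved the central limit theorem on hyperbolic groups under a second moment. Mathieu and Sisto [MS] derived it from deviation inequalities, which they proved for acylindrically hyperbolic groups under an exponential moment.

On hyperbolic spaces, (1) was proved under an exponential moment in [BMSS], and without moments by Gouëzel [Gou], who introduced pivotal times for this purpose. Choi [C2] used pivotal times to obtain the exponent $2p$ on hyperbolic and Teichmüller spaces. For finitely supported walks on mapping class groups, tracking rates were found by Sisto [S1] and by Qing, Rafi and Tiozzo [QRT].

In the present generality the best results I know are those of Choi [C1]. He proves (1), (3), and the deviation and tracking estimates with exponent $2p$ when $Y=X$ and exponent $p$ in general. Pivotal times remain the tool for such estimates in later work, including [C3] and the 2026 paper [FT]. Large deviations are also the subject of the recent preprint [Co], whose full text I have not seen.

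### What is new

The main contribution is the proof. Pivotal times record aligned segments in a list from which later steps can delete entries. Controlling the deletions requires equivalence classes of paths and an induction on the depth of backtracking.

We avoid deletions altogether. A segment usually points away from a given past position, by a martingale estimate. It usually points towards a given future position, by the same estimate in reversed time. Two majorities intersect, so some segment does both (Lemma 3). Since the future position can be the end of the walk, a segment once selected is never discarded.

There are three further simplifications.

* Lemma 2 replaces the two alignment theories of [C1], for strong and for weak contraction.
* The exponent $2p$ comes from one pointwise bound, $D\le C\sqrt{W_+W_-}$. To my knowledge this exponent is new for word metrics on mapping class groups.
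* One martingale gives both limit laws in (3), so the limit theorems of [MS] and [C2] are not needed.

We use no lemma of [C1] and no result about random walks on groups. Besides elementary probability and the ergodic theorem, we use two classical facts.

* **Azuma–Hoeffding.** A sum of $\nu$ martingale differences, each bounded by $N$ in absolute value, is at least $t>0$ with probability at most $e^{-t^2/2\nu N^2}$.
* **Billingsley [Bi] and Stout [St].** Let $V_n$ be a martingale whose differences are stationary and ergodic with variance $\sigma^2<\infty$. Then $V_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$, and $\limsup V_n/\sqrt{2n\log\log n}=\sigma$ almost surely.

## 2. Geometry

The first lemma is standard (compare [ACT, S2]). Part (d) is a form of the Schottky property of [BMSS, Gou].

**Lemma 1.** *There is an integer $K\ge1$ such that the following hold for all $x,y\in X$ and every geodesic $[x,y]$.*

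*(a) If $d_X(x,y)\le1$, then $|h(x)-h(y)|\le K$.*

*(b) On $[x,y]$ we have $\min(h(x),h(y))-K\le h\le\max(h(x),h(y))+K$.*

*(c) If $|h(x)-h(y)|>K$, then $[x,y]$ passes within $K$ of $a^t\bar o$ for each integer $t$ in the closed interval between $h(x)$ and $h(y)$.*

*(d) There are at most $K$ integers $i$ with $|h(b^ix)|>K$.*

*Proof.* Let $A=\langle a\rangle\bar o$. Part (a) follows from contraction if $d_X(x,A)\ge1$, and from the triangle inequality otherwise.

Suppose a geodesic $[u,v]$ stays at distance at least $2\delta$ from $A$, and put $\Delta=d_X(a^{h(u)}\bar o,a^{h(v)}\bar o)$. Remove an initial piece of length $d_X(u,A)$ and a final piece of length $d_X(v,A)$. What remains, if anything, has length at most $\Delta$, and we cut it into pieces of length at most $2\delta$. Contraction on each piece gives
$$\Delta\le2\delta+\delta(\Delta/2\delta+1),$$
so $\Delta\le6\delta$. If both $u$ and $v$ are at distance exactly $2\delta$ from $A$, it follows that $d_X(u,v)\le10\delta$.

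Hence $[x,y]$ consists of an initial and a final segment, on each of which $h$ has bounded oscillation, and a possibly empty middle segment within $7\delta$ of $A$. On the middle segment, $h$ is a quasi-isometric embedding of an interval into $\mathbb Z$, with uniform constants. Its image is therefore at bounded Hausdorff distance from the interval between its end values. This gives (b) and (c).

Let $h'$ be a height function for $b$. If $|h(x)|$ and $|h'(x)|$ are both large, then (c), applied to $a$ and to $b$, shows that a long initial segment of $[\bar o,x]$ lies in a fixed neighbourhood of both orbits. By independence, these two neighbourhoods have bounded intersection. So $\min(|h|,|h'|)$ is bounded on $X$. Since $h'(b^ix)=h'(x)+i$, part (d) follows. ∎

Enlarge $K$ so that (H2) holds and (a) also holds in $Y$. Given $\varepsilon\in(0,1)$, fix an integer
$$M\ge5K^2(1+K|a|)/\varepsilon .$$

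We think of each $\kappa\in G$ as a *gate* located at $\kappa o$. A point $y$ is *behind* $\kappa$ if $h(\kappa^{-1}y)\le-2M$, and *ahead of* $\kappa$ if $h(\kappa^{-1}y)\ge2M$. Write $\kappa\prec\kappa'$ if there are three points:

* one behind both gates;
* one ahead of $\kappa$ and behind $\kappa'$;
* one ahead of both gates.

A *chain from $x$ to $y$* is a sequence $\kappa_1\prec\dots\prec\kappa_m$ with $x$ behind $\kappa_1$ and $y$ ahead of $\kappa_m$. Only consecutive gates are compared.

**Lemma 2.** *There is $C_0=C_0(M)$ with the following property. Given a chain $\kappa_1\prec\dots\prec\kappa_m$ from $x$ to $y$, every geodesic $[x,y]$ in $Y$ has length at least $m$ and contains points $x=v_0,v_1,\dots,v_{m+1}=y$, in this order, such that*
$$d(v_j,\kappa_jo)\le\varepsilon\,d(v_{j-1},v_{j+1})+C_0\qquad(1\le j\le m).$$

Step 1 of the proof is a version of Behrstock's inequality [Be]. Related distance estimates appear in [C1, §8] and [C4].

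*Proof.* Write $h_j(w)=h(\kappa_j^{-1}w)$.

*Step 1: no point $w$ has both $h_j(w)\le M$ and $h_{j+1}(w)\ge-M$.* Suppose $w$ does. Let $y_1,y_2,y_3$ be the points witnessing $\kappa_j\prec\kappa_{j+1}$, in the order listed, and map all four points to $X$. By (c), both $[y_1,y_2]$ and $[w,y_3]$ pass within $K$ of $\kappa_ja^M\bar o$. By (b), $h_{j+1}\le-2M+K$ on the first geodesic and $h_{j+1}\ge-M-K$ on the second. Now (a) gives $M-2K\le2K^2$, a contradiction.

*Step 2: the geodesic crosses the gates in order.* A geodesic from $\{h_j\le-M\}$ to $\{h_j\ge M\}$ contains a segment $\gamma_j$ on which $|h_j|\le M$ and whose end heights differ by at least $M$. To find it, subdivide the geodesic with mesh at most 1. End $\gamma_j$ at the first subdivision point with $h_j\ge M/2$, and start it at the last earlier one with $h_j\le-M/2$. By (a), $|h_j|\le M/2+K\le M$ on $\gamma_j$, and its length $|\gamma_j|$ exceeds 1.

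By Step 1 and downward induction, $h_j(y)>M$ for every $j$. Step 1 also gives $h_{j+1}<-M$ at the end of $\gamma_j$. So we can choose $\gamma_1,\dots,\gamma_m$ one after another along $[x,y]$.

*Step 3: each crossing comes near its gate.* Translate so that $\kappa_j=1$. Choose $v_j\in\gamma_j$ and $n\in\mathbb Z$ minimizing $\rho=d(v_j,a^no)$. If $\rho>0$, cut $\gamma_j$ into pieces of length at most $\rho/K$. Then (H2) gives $M\le K(K|\gamma_j|/\rho+1)$. So in all cases $\rho\le2K^2|\gamma_j|/M$.

By (a), $|n|=|h(a^no)|\le M+K(\rho+1)$. Therefore
$$d(v_j,o)\le\rho+|n||a|\le\varepsilon|\gamma_j|+(M+K)|a|.$$
Finally, $\gamma_j$ lies between $v_{j-1}$ and $v_{j+1}$. ∎

## 3. The key estimate

The *steps* of an integer interval $I=[u,u+r]$ are $g_{u+1},\dots,g_{u+r}$, and its length is $|I|=r$. Put
$$\eta(I)=\sum_{u<t\le u+r}(1+|g_t|).$$
This bounds the diameter of $\{x_t:t\in I\}$.

A *test* $(s,s'\mid I\mid t,t')$ consists of an interval $I$, times $s,s'\le\min I$, and times $t,t'\ge\max I$. It *succeeds* if, for some $k\in I$, the points $x_s,x_{s'}$ are behind the gate $Z_k$ and the points $x_t,x_{t'}$ are ahead of it.

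**Lemma 3.** *There are $c,r_0>0$, depending on $M$, with the following property. Fix $m$ tests whose intervals have length $r\ge r_0$ and have no steps in common. Then*
$$\mathbb P(\text{all }m\text{ tests fail})\le3e^{-cmr}.$$
*The same bound holds conditionally on any fixed set of steps containing at most two steps of each interval.*

*Proof.* Let $N=7K$. Fix words in $\operatorname{supp}\mu$ representing $a$ and $b$, and concatenate them to form the words
$$w_i=b^i\,a^{6M}\,b^{N-i}\qquad(1\le i\le N).$$
These are rearrangements of one another. So they have the same length $\ell$ and the same probability $q>0$.

Put $r_0=6\ell$. In each interval choose at least $r/2\ell$ non-overlapping *slots* $[u,u+\ell]$ containing no conditioned step. Let $\nu\ge mr/2\ell$ be the total number of slots. From now on the conditioned steps are treated as constants.

Consider a slot $[u,u+\ell]$ of the test $(s,s'\mid I\mid t,t')$. Call an index $i$

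* *past-bad* if $|h(b^{-i}Z_u^{-1}x)|>K$ for some $x\in\{x_s,x_{s'}\}$;
* *future-bad* if $|h(b^{N-i}Z_{u+\ell}^{-1}x)|>K$ for some $x\in\{x_t,x_{t'}\}$.

By Lemma 1(d), there are at most $2K$ indices of each kind. The past-bad indices depend only on steps before the slot. The future-bad indices depend only on steps after it.

If the slot spells $w_i$ and $i$ is of neither kind, the test succeeds. Indeed, the walk visits $\kappa=Z_ub^ia^{3M}$ during the slot, and
$$h(\kappa^{-1}x)=h(b^{-i}Z_u^{-1}x)-3M=h(b^{N-i}Z_{u+\ell}^{-1}x)+3M .$$

Let $U_u$ count the indices $i$ such that the slot spells $w_i$. Let $U_u^-$ and $U_u^+$ count the past-bad and future-bad indices among them. These variables lie in $[0,N]$. The $U_u$ are independent with mean $7Kq$. Moreover, $U_u^-$ is a function of $(g_k)_{k\le u+\ell}$, $U_u^+$ is a function of $(g_k)_{k>u}$, and
$$\mathbb E[U_u^-\mid g_k,\ k\le u]\le2Kq,\qquad \mathbb E[U_u^+\mid g_k,\ k>u+\ell]\le2Kq .$$

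Apply Azuma–Hoeffding, reading the slots from left to right for $U$ and $U^-$, and from right to left for $U^+$. Each of the inequalities
$$\sum U_u>6Kq\nu,\qquad\sum U_u^-<3Kq\nu,\qquad\sum U_u^+<3Kq\nu$$
fails with probability at most $e^{-q^2\nu/98}$. If all three hold, some slot has $U_u>U_u^-+U_u^+$, and its test succeeds. ∎

## 4. The exponential bound: proof of (1)

Fix $\varepsilon<1/13$, and with it $M,C_0,c,r_0$. Choose an integer $S\ge r_0$ and then $H$ so that
$$\sum_{r\ge1}e^{-cSr}\le\varepsilon,\qquad\mathbb P(\eta([0,S])>H)\le\varepsilon .$$
Let $T>S$ be an integer, let $m=\lfloor n/T\rfloor$, and put $I_k=[kT-S,kT]$ for $1\le k\le m$.

**A greedy chain.** Examine $k=1,\dots,m$ in turn. Let $i$ be the last index accepted so far, or $0$ if there is none. *Accept* $k$ if the test
$$(0,iT\mid I_k\mid kT,n)$$
succeeds, and in that case record a gate witnessing the success.

The recorded gates form a chain from $x_0$ to $x_n$. Indeed, for consecutive accepted indices $i<k$, the points $x_0,x_{iT},x_n$ witness the relation $\prec$.

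Let $B$ be the set of rejected indices, and let $B'=\{k:\eta(I_k)>H\}$. Let $\mathcal G$ be generated by all steps outside $I_1,\dots,I_m$. We claim that for every $F\subset\{1,\dots,m\}$,
$$\mathbb P(F\subset B\mid\mathcal G)\le3\varepsilon^{|F|},\qquad\mathbb P(F\subset B'\mid\mathcal G)\le\varepsilon^{|F|}.\tag{4.1}$$

The second bound follows from independence. For the first, suppose $F\subset B$. From each $k\in F$, move left until reaching $0$, an accepted index, or another element of $F$. Let $r_k\ge1$ be the distance moved. The sets $(k-r_k,k]$ are disjoint and consist of rejected indices. Each maximal run in their union is immediately preceded by $0$ or by an accepted index.

Thus a given value of $(r_k)_{k\in F}$ determines which tests were applied at these $\sum r_k$ indices, and all those tests failed. By Lemma 3 this has conditional probability at most $3e^{-cS\sum r_k}$. Summing over $(r_k)$ proves (4.1).

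Lemma 2 gives $|Z_n|\ge m-|B|$. So $\mathbb E|Z_n|\ge(1-3\varepsilon)m$, and $\lambda>0$.

**Adding up the gaps.** Let $0<L<L'<\lambda$, and take $\varepsilon$ so small that $(1-13\varepsilon)L'>(1+4\varepsilon)L$. Since $\mathbb E|Z_{T-S}|\ge\lambda(T-S)$, there is $Q<\infty$ such that the variables
$$\xi_k=\min\{Q,\ d(x_{(k-1)T},x_{kT-S})\}\qquad(1\le k\le m+1)$$
have mean $\beta\ge L'(T-S)$. They are i.i.d. and $\mathcal G$-measurable.

By Lemma 2, the recorded gates $\kappa_j$ satisfy
$$\sum_jd(\kappa_jo,\kappa_{j+1}o)\le|Z_n|+2\sum_jd(v_j,\kappa_jo)\le(1+4\varepsilon)|Z_n|+2C_0m .$$
If neither $k-1$ nor $k$ is in $B\cup B'$, their gates are consecutive and at least $\xi_k-2H$ apart. Hence
$$(1+4\varepsilon)|Z_n|\ge\sum_{k=2}^m\xi_k-\sum_{k\in B\cup B'}(\xi_k+\xi_{k+1})-2(C_0+H)m.\tag{4.2}$$

By Azuma–Hoeffding, the first sum is at least $(1-\varepsilon)\beta m$ outside an event of exponentially small probability. For the second sum, use (4.1) and the inequality $e^u\le1+2u$ on $[0,1]$:
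$$\mathbb E\exp\Big(\sum_{k\in B}\frac{\xi_k}Q\Big)\le\mathbb E\sum_F\mathbf 1_{F\subset B}\prod_{k\in F}\frac{2\xi_k}Q\le3\Big(1+\frac{2\varepsilon\beta}Q\Big)^m .$$
So $\sum_{k\in B}\xi_k\le3\varepsilon\beta m$ except with probability $3e^{-\varepsilon\beta m/Q}$. The same holds with $B'$ in place of $B$, with $\xi_{k+1}$ in place of $\xi_k$, or with both changes.

Outside an event of exponentially small probability, (4.2) therefore gives
$$(1+4\varepsilon)|Z_n|\ge\big[(1-13\varepsilon)L'(T-S)-2C_0-2H\big]\,m .$$
The constants $S,C_0,H$ do not depend on $T$. Fix $T$ so large that the bracket exceeds $(1+4\varepsilon)LT$. For large $n$, the last inequality then implies $|Z_n|>Ln$. ∎

## 5. The deviation inequality: proof of (2)

Fix $\alpha>\max(1,1/p)$, taking $\alpha=2$ in the exponential case. Put $\theta=2^{-\alpha}$ and $\varepsilon=\theta/4$. Below, $C$ denotes non-random constants that may change from line to line.

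Let $R$ be the least positive integer such that, for every $r\ge R$, all tests with $|I|=r$ and all times in $[-4r,4r]$ succeed. For each $r$ there are at most $(8r+1)^5$ such tests. So Lemma 3 gives
$$\mathbb P(R\ge r\mid g_s,g_t)\le Ce^{-r/C}\qquad\text{for all }r\ge1\text{ and }s,t\in\mathbb Z.\tag{5.1}$$

For $j\in\mathbb Z$, put $t_j=\operatorname{sgn}(j)(2^{|j|}-1)R$, $I_j=[t_j,t_{j+1}]$ and $\eta_j=\eta(I_j)\ge1$. Set
$$W_+=\sum_{j\ge0}\theta^j\eta_j,\qquad W_-=\sum_{j<0}\theta^{-j}\eta_j .$$

**Claim.** $D\le C\sqrt{W_+W_-}$.

*Proof.* We may assume $W_\pm<\infty$. Fix $m,n\ge0$ and a geodesic $\gamma$ from $x_{-m}$ to $x_n$. Let $\bar t_j$ be the point of $[-m,n]$ nearest to $t_j$, and let $J=\{j:I_j\subset[-m,n]\}$.

For $j\in J$, the test $(\bar t_{j-1},t_j\mid I_j\mid t_{j+1},\bar t_{j+2})$ succeeds, because $|I_j|\ge R$ and its times have absolute value at most $4|I_j|$. The gates for $j$ and $j+1$ are related by $\prec$, with witnesses $x_{t_j},x_{t_{j+1}},x_{t_{j+2}}$. Also $\bar t_{j-1}=-m$ for $j=\min J$, and $\bar t_{j+2}=n$ for $j=\max J$. So if $J\neq\emptyset$, these gates form a chain from $x_{-m}$ to $x_n$.

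For $j\in J$, let $v_j\in\gamma$ be given by Lemma 2. For $j\notin J$, put $v_j=x_n$ if $j\ge0$ and $v_j=x_{-m}$ if $j<0$. Let $\rho_j=d(v_j,x_{\bar t_j})$. Only finitely many $\rho_j$ are nonzero, and for every $j\in\mathbb Z$,
$$\rho_j\le\varepsilon(\rho_{j-1}+\rho_{j+1})+C(\eta_{j-1}+\eta_j).$$
For $j\in J$ this follows from Lemma 2 and the triangle inequality. For $j\notin J$ we simply have $\rho_j\le\eta_j$.

Fix $k\in\mathbb Z$, multiply by $\theta^{|j-k|}$, and sum over $j$. Since $2\varepsilon/\theta=1/2$, the $\rho$ terms on the right are absorbed into the left side. Thus
$$\rho_k\le C\sum_j\theta^{|j-k|}\eta_j\le C(\theta^{-k}W_++\theta^kW_-).$$
Moreover, $d(o,x_{\bar t_k})$ is at most $\sum_{0\le j<k}\eta_j\le\theta^{-k}W_+$ when $k\ge0$, and at most $\theta^kW_-$ when $k<0$. Hence
$$d(o,\gamma)\le C(\theta^{-k}W_++\theta^kW_-)\qquad\text{for every }k\in\mathbb Z .$$
Choose $k$ so that $\theta^k$ is within a factor $1/\theta$ of $\sqrt{W_+/W_-}$. ∎

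Put $\omega_t(r)=\min(1,2r/t)^\alpha$. For $j\ge0$, each step $g_t$ of $I_j$ has $t\le2^{j+1}R$, so $\theta^j\le\omega_t(R)$. Together with the symmetric bound for $j<0$, this gives
$$W_+\le\sum_{t\ge1}\omega_t(R)(1+|g_t|),\qquad W_-\le\sum_{t\ge1}\omega_t(R)(1+|g_{1-t}|).\tag{5.2}$$

**Finite $p$-th moment.** The Claim and (5.2) give
$$D^2\le C\sum_{s,t\ge1}(st)^{-\alpha}\,R^{2\alpha}(1+|g_{1-s}|)(1+|g_t|).$$
Condition on $g_{1-s},g_t$ and use (5.1). This shows that the variables $R^{2\alpha}(1+|g_{1-s}|)(1+|g_t|)$ have uniformly bounded $p$-th moments. We conclude that $\mathbb ED^{2p}<\infty$. For $p\ge1$ this uses Minkowski's inequality and $\alpha>1$. For $p<1$ it uses subadditivity of $x\mapsto x^p$ and $\alpha p>1$.

**Finite exponential moment.** On $\{R=r\}$, the Claim and (5.2) bound $D$ by
$$\Lambda_r=C\sum_{t\ge1}\omega_t(r)(2+|g_t|+|g_{1-t}|).$$
The weights $\omega_t(r)$ lie in $[0,1]$ and have sum at most $Cr$. By Jensen's inequality, $\mathbb Ee^{u(1+|g_1|)}\le e^{Cu}$ for all small $u\ge0$. By independence, $\mathbb Ee^{2u\Lambda_r}\le e^{Cur}$ for small $u$ and all $r$. Cauchy–Schwarz and (5.1) now give
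$$\mathbb Ee^{uD}\le\sum_r\big(\mathbb P(R=r)\,e^{Cur}\big)^{1/2}<\infty$$
for sufficiently small $u>0$. ∎

## 6. The limit laws: proof of (3)

We combine the averaging arguments of Kingman [K] and Gordin [Gor]. Let $\tau$ be the shift, so that $g_t\circ\tau=g_{t+1}$. Let $\mathcal F_t$ be generated by $(g_s)_{s\le t}$. By (2), $D\in L^2$.

**From distances to sums.** For $m\ge0$, put $f_m=d(x_{-m},x_1)-d(x_{-m},x_0)$. This is $\mathcal F_1$-measurable, and $|f_m|\le|g_1|$. By telescoping and the definition of $D$,
$$\sum_{i=0}^{n-1}f_{m+i}\circ\tau^i=d(x_{-m},x_n)-d(x_{-m},x_0)\in\big[\,|Z_n|-2D,\ |Z_n|\,\big].$$

Let $f$ be a weak subsequential limit in $L^2$ of the averages $\frac1k\sum_{m<k}f_m$. Replacing $f_m$ by $f_{m+i}$ changes these averages by $O(i/k)$ in $L^2$. Weak limits preserve almost sure inequalities. Hence $S_n=\sum_{i<n}f\circ\tau^i$ satisfies
$$|Z_n|-2D\le S_n\le|Z_n|\quad\text{almost surely}.$$
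In particular, $\mathbb Ef=\lambda$.

**From sums to a martingale.** Put $u_n=\mathbb E[S_n\mid\mathcal F_0]-n\lambda$. Since $|Z_n|$ is independent of $\mathcal F_0$, the variable $u_n$ equals $\mathbb E[S_n-|Z_n|\mid\mathcal F_0]$ minus its mean. So $\|u_n\|_2\le2\|D\|_2$. Also,
$$u_{n+1}=\mathbb E[f-\lambda+u_n\circ\tau\mid\mathcal F_0].$$
A weak subsequential limit $u$ of $\frac1k\sum_{n=1}^ku_n$ therefore satisfies $u=\mathbb E[f-\lambda+u\circ\tau\mid\mathcal F_0]$.

Thus $\psi=f-\lambda+u\circ\tau-u$ lies in $L^2$, is $\mathcal F_1$-measurable, and has $\mathbb E[\psi\mid\mathcal F_0]=0$. So $V_n=\sum_{i<n}\psi\circ\tau^i$ is a martingale with stationary ergodic differences, and
$$\big|\,|Z_n|-n\lambda-V_n\big|\le2D+|u|+|u\circ\tau^n| .$$
The right side is bounded in $L^2$, and by Borel–Cantelli it is $o(\sqrt n)$ almost surely. All three assertions of (3) now follow from the corresponding ones for $V_n$, with $\sigma^2=\mathbb E\psi^2$. ∎

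## 7. Tracking: proof of (4)

As in [T, C1], we use stationarity. Put $D_k=D\circ\tau^k$. Every geodesic from $x_s$ to $x_t$ with $s\le k\le t$ passes within $D_k$ of $x_k$.

By (2) and Borel–Cantelli, almost surely $D_k=o(k^{1/2p})$ under a $p$-th moment. Under an exponential moment, almost surely $D_k\le C\log k$ for all large $k$. So it suffices to find a ray $\gamma$ with $d(x_k,\gamma)\le D_k$ for all $k\ge0$. Note that $|Z_n|\to\infty$ almost surely, by (1).

If $Y$ is proper, take a subsequential limit of geodesics $[x_0,x_n]$.

In general, fix $H>0$ with $\mathbb P(D\le H)>0$. By the ergodic theorem, we can almost surely choose times $0=n_0<n_1<\cdots$ with $D_{n_j}\le H$ and $d(x_{n_{j-1}},x_{n_j})\ge4H$ for all $j\ge1$. Let $\gamma$ be a concatenation of geodesics $[x_{n_{j-1}},x_{n_j}]$. Then $d(x_k,\gamma)\le D_k$ for all $k\ge0$.

It remains to check that $\gamma$ is a quasigeodesic. For $i<j$,
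$$d(x_{n_i},x_{n_{j+1}})\ge d(x_{n_i},x_{n_j})+d(x_{n_j},x_{n_{j+1}})-2H .$$
By induction and the triangle inequality, a subpath of length $l$ with $r$ interior breakpoints has endpoints at least $l-2Hr$ apart. Since $l\ge4H(r-1)$, this distance is at least $l/2-2H$. ∎
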